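\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Disc}{{\mathbb D}}
\newcommand{\g}{{\gamma}}
\newcommand{\G}{\Gamma}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\U}{{\mathcal{U}}}

\title[A Short Proof of Uniform Restriction]{A Short Proof of Uniform Fourier Restriction for Simple Curves of Bounded Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform restriction theorem of de Dios Pont and Samuelsen for simple curves of bounded frequency, on the critical line and in the full range of exponents. The curve is cut only at the zeros of its torsion. The estimate then follows from Plancherel's theorem by splitting the function into pieces of equal mass. No earlier restriction theorem is used.
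\end{abstract}
\maketitle

\section{Introduction and main result}

Let $d\geq 2$. For a curve $\g:I\to\R^d$ and a Schwartz function $f$ on $\R^d$, write
\[
\mathcal{R}_\g(f)(t)=\widehat f(\g(t)),\qquad t\in I.
\]
We measure $\mathcal R_\g(f)$ against the affine arc length $\lambda_\g\,dt$, where
\[
\lambda_\g=|L_\g|^{1/D},\qquad L_\g=\det(\g',\ldots,\g^{(d)}),\qquad D=\frac{d^2+d}{2}.
\]
This paper concerns the \textit{simple} curves
\begin{equation}\label{Simple}
\g(t)=\left(t,t^2,\ldots,t^{d-1},\varphi(t)\right),
\end{equation}
whose torsion is $L_\g=C_d\varphi^{(d)}$ with $C_d=1!\,2!\cdots(d-1)!$.

In the plane, Sj\"olin \cite{Sjolin} found a restriction estimate with one constant for all convex curves. In higher dimensions, after work of Prestini \cite{Prestini} and Christ \cite{Christ}, Drury \cite{Drury} proved $L^p\to L^q$ bounds for the moment curve on the critical line $q=p'/D$, for the optimal range of $p$,
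\begin{equation}\label{Range}
1\leq p<\frac{d^2+d+2}{d^2+d},\qquad q=\frac{2p'}{d^2+d}.
\end{equation}
His proof is an iteration over so-called offspring curves. Bak, Oberlin and Seeger \cite{BOS2,BOS3} developed that method into uniform estimates for several families of simple curves, among them those for which $\varphi$ is a polynomial of bounded degree. For general polynomial curves, uniform bounds were obtained by Dendrinos and Wright \cite{DW} in a smaller range and by Stovall \cite{Stovall} in all of \eqref{Range}. Chen, Fan and Wang \cite{Chen} treated simple curves with $\frac12\leq|\varphi^{(d)}|\leq 1$, and showed that the critical estimate can fail for a smooth but oscillating $\varphi$.

De Dios Pont and Samuelsen \cite{DS} control the oscillation by means of the frequency function. If $\Phi(z)=\sum c_n(z-a)^n$ is holomorphic and not identically zero on the disc $\Disc(a,R)$, its frequency is
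\[
N_\Phi(a,R)=2\,\frac{\sum_{n} n|c_n|^2R^{2n}}{\sum_{n}|c_n|^2R^{2n}}.
\]
For $I=[a-r,a+r]$ and $R>r$, let $\mathcal A_0^{d-1}(I,N,R)$ consist of those $\varphi:I\to\R$ which extend to such a $\Phi$ with $N_\Phi(a,R)\leq N$ and $c_0=\cdots=c_{d-1}=0$. Their main theorem is the case $R=2^{2d+3}r$ of the following statement.

\begin{theorem}\label{Main}
Let $N\in\mathbb N$ and let $p,q$ satisfy \eqref{Range}. There is a constant $C=C(N,d,p)$ with the following property. If $I=[a-r,a+r]$, $R\geq16r$ and $\varphi\in\mathcal A_0^{d-1}(I,N,R)$, then the curve \eqref{Simple} satisfies
\[
\|\mathcal R_\g(f)\|_{L^q(I;\lambda_\g dt)}\leq C\|f\|_{L^p(\R^d)}
\]
for all Schwartz functions $f$, and hence, by density, for all $f\in L^p(\R^d)$.
\end{theorem}

The proof in \cite{DS} factors the torsion, decomposes $I$ until the torsion is comparable to a monomial, and establishes the geometric inequality of \cite{DW} by induction. It then applies the restriction theorem of \cite{Chen} on dyadic pieces, and sums these by Stovall's method, with a square function estimate and a multilinear estimate that decays in the distance between scales. We avoid these steps. All that we need to know about the curve is contained in the next theorem, in which
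\[
\G(t)=\sum_{j=1}^d\g(t_j),\qquad J_\G(t)=\det\left(\g'(t_1),\ldots,\g'(t_d)\right),\qquad t=(t_1,\ldots,t_d).
\]

\begin{theorem}\label{Decomp}
There are $M,c>0$, depending only on $N$ and $d$, such that the following holds for every $\varphi$ as in Theorem \ref{Main}. The zeros of $\varphi^{(d)}$ cut the interior of $I$ into at most $M$ open intervals, and whenever $t_1<\cdots<t_d$ lie in the same one,
\begin{equation}\label{Geometric}
|J_\G(t)|\geq c\,\Big(\max_{[t_1,t_d]}|L_\g|\Big)\prod_{l<k}(t_k-t_l).
\end{equation}
\end{theorem}

The geometric inequality of \cite{DW,DS} has the geometric mean of the $|L_\g(t_j)|$ in place of the maximum. For polynomial $\varphi$, a strengthening of this kind appears in \cite[Section 7]{BOS3}.

To pass from \eqref{Geometric} to Theorem \ref{Main} we use the broad--narrow dichotomy of Bourgain and Guth \cite{BG}. The closest earlier argument is that of Ham and Lee \cite{HL}, who adapted the dichotomy to curves; see also \cite{CDH} for a recent use. They cut the curve into intervals of equal length and rescale each one, which gives estimates strictly off the critical line. We instead cut a bounded \textit{function} into pieces of equal mass, a device borrowed from Christ and Kiselev \cite{CK}. The gain then comes from the mass of the pieces and not from rescaling. It therefore persists on the critical line, and the curve stays fixed throughout the argument.

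\subsection{Structure of the paper}
In Section \ref{Frequency} we show that the torsion is doubling. Its rescalings thus lie in a compact family, and this gives both halves of Theorem \ref{Decomp}: the number of intervals in Section \ref{Decomposition}, and inequality \eqref{Geometric} in Section \ref{GeometricSection}. Theorem \ref{Main} is deduced in Section \ref{Restriction}. Apart from basic complex analysis, we quote only the Hermite--Genocchi formula, Plancherel's theorem and Marcinkiewicz interpolation.

\section{A Property of the Frequency Function}\label{Frequency}
Let $\varphi$ be as in Theorem \ref{Main}, let $\Phi$ be its extension, and put
\[
m(b,\ell)=\max_{|z-b|\leq\ell}|\Phi^{(d)}(z)|.
\]
It is well known that bounded frequency implies doubling (compare \cite[Section 2]{DS}). We prove the version that we need directly.

\begin{lemma}\label{Doubling}
There is $B=B(N,d)$ such that $0<m(b,2\ell)\leq B\,m(b,\ell)$ for all $b\in I$ and $0<\ell\leq2r$.
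\end{lemma}
\begin{proof}
After a translation, a dilation and a multiplication by a constant, we may assume that $a=0$, $R=1$, $r\leq\frac1{16}$ and $\sum|c_n|^2=1$. Then $\sum n|c_n|^2\leq N/2$, and so $\sum_{n>N}|c_n|^2\leq\frac12$. Since $c_0=\cdots=c_{d-1}=0$, some $n$ with $d\leq n\leq N$ has $|c_n|^2\geq1/(2N)$. Cauchy's estimate for the coefficient of $z^{n-d}$ in $\Phi^{(d)}$ gives, for $b\in I$,
\[
m(b,\tfrac18)\geq m(0,\tfrac1{16})\geq16^{-N}(2N)^{-1/2}.
\]
In particular $\Phi^{(d)}\not\equiv0$, so $m$ is positive. As all coefficients of $\Phi$ have modulus at most $1$, we also have $|\Phi^{(d)}(z)|\leq d!\,(1-|z|)^{-d-1}$, whence
\[
m(b,\tfrac14)\leq m(0,\tfrac12)\leq d!\,2^{d+1}.
\]
This bounds the ratio $m(b,2\ell)/m(b,\ell)$ at $\ell=\frac18$. By Hadamard's three circles theorem, $\log m(b,\ell)$ is convex in $\log\ell$. The ratio is therefore non-decreasing in $\ell$, and the same bound holds for all $\ell\leq\frac18$.
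\end{proof}

\begin{remark}
We have read the condition $N_\Phi(a,R)\leq N$ as including the convergence of both series. If the frequency is instead understood as a limit over radii increasing to $R$, one may replace $R=2^{2d+3}r$ by $R/2\geq 16r$, because the frequency is non-decreasing in the radius.
\end{remark}

\section{Decomposition}\label{Decomposition}
With $B$ as in Lemma \ref{Doubling}, let
\[
\U=\Big\{u\in\mathrm{Hol}(\Disc(0,2)):\ |u|\leq B,\ \max_{|z|\leq1}|u(z)|=1\Big\}.
\]
This family depends only on $N$ and $d$, and does not contain the zero function. By Montel's theorem it is compact under locally uniform convergence. Lemma \ref{Doubling} shows that
\begin{equation}\label{Rescaled}
u_{b,\ell}(z):=\frac{\Phi^{(d)}(b+\ell z)}{m(b,\ell)}\quad\text{belongs to }\U\text{ for all }b\in I,\ 0<\ell\leq2r.
\end{equation}

By Hurwitz's theorem, the number of zeros of $u$ in the closed unit disc is a locally bounded function of $u\in\U$, and hence a bounded one. Taking $u=u_{a,r}$ bounds the number of zeros of $\varphi^{(d)}$ in $I$ in terms of $N$ and $d$. This is the first assertion of Theorem \ref{Decomp}.

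\section{The Geometric Inequality}\label{GeometricSection}
Let $d\theta$ be the uniform probability measure on the simplex $\Delta=\{\theta\in[0,1]^d:\sum\theta_j=1\}$, and write $V(t)=\prod_{l<k}(t_k-t_l)$. The Jacobian of a simple curve is $V$ times an average of $\varphi^{(d)}$. Other forms of this identity are used in \cite{BOS3,DS}.

\begin{lemma}\label{Average}
If $\g$ is given by \eqref{Simple} with $\varphi\in C^d(I)$, and $t_1<\cdots<t_d$ lie in $I$, then
\[
J_\G(t)=V(t)\int_\Delta\varphi^{(d)}(\theta\cdot t)\,d\theta.
\]
\end{lemma}
\begin{proof}
Put $g=\varphi'$. The divided difference $g[t_1,\ldots,t_d]$ is the coefficient of $s^{d-1}$ in the polynomial in $s$ of degree less than $d$ which agrees with $g$ at $t_1,\ldots,t_d$. By Cramer's rule,
\[
J_\G(t)=(d-1)!\,\det\big(1,t_j,\ldots,t_j^{d-2},g(t_j)\big)_{j=1}^d=(d-1)!\,V(t)\,g[t_1,\ldots,t_d].
\]
The Hermite--Genocchi formula (see \cite{deBoor}) states that, for $g\in C^{d-1}$,
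\[
(d-1)!\,g[t_1,\ldots,t_d]=\int_\Delta g^{(d-1)}(\theta\cdot t)\,d\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{Geometric}]
Let $T=\{\tau\in[0,1]^d:\tau_1=0,\ \tau_d=1\}$. The function
\[
(u,\tau)\longmapsto\int_\Delta|u(\theta\cdot\tau)|\,d\theta
\]
is continuous on the compact set $\U\times T$. It is positive, since $\theta\cdot\tau$ takes every value in $[0,1]$ and $u$ cannot vanish on all of $[0,1]$. It thus has a minimum $c_0=c_0(N,d)>0$.

Now suppose that $\varphi^{(d)}$ has no zero in $[t_1,t_d]$, so that its sign is constant there. Put $b=t_1$, $\ell=t_d-t_1$ and $\tau_j=(t_j-b)/\ell$. By Lemma \ref{Average} and \eqref{Rescaled},
\[
\frac{|J_\G(t)|}{V(t)}=m(b,\ell)\int_\Delta|u_{b,\ell}(\theta\cdot\tau)|\,d\theta\geq c_0\,m(b,\ell)\geq c_0\max_{[t_1,t_d]}|\varphi^{(d)}|.
\]
This is \eqref{Geometric} with $c=c_0/C_d$, and Theorem \ref{Decomp} is proved.
\end{proof}

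\section{Fourier Restriction}\label{Restriction}
Fix one of the intervals of Theorem \ref{Decomp} and call it $I_0$. On $I_0$ we write
\[
d\sigma=\lambda_\g\,dt,\qquad\|f\|_1=\int_{I_0}|f|\,d\sigma,\qquad\E f(x)=\int_{I_0}e^{2\pi ix\cdot\g(t)}f(t)\,d\sigma(t).
\]
Note that $\sigma(I_0)<\infty$ and $|\E f|\leq\|f\|_1$. We begin with the classical $d$-linear $L^2$ estimate (compare \cite{Prestini,Christ,HL}), with separation measured by $\sigma$.

\begin{lemma}\label{Multilinear}
Let $I_1,\ldots,I_d$ be disjoint open subintervals of $I_0$, listed from left to right, such that each of the $d-1$ gaps between them has $\sigma$-measure at least $\delta>0$. If $|f_j|\leq\chi_{I_j}$ for each $j$, then
\[
\int_{\R^d}\prod_{j=1}^d|\E f_j|^2\,dx\leq c^{-1}\delta^{d-D}\prod_{j=1}^d\|f_j\|_1.
\]
\end{lemma}
\begin{proof}
Let $t$ lie in the box $\Pi=I_1\times\cdots\times I_d$, and put $\Lambda=\max_{[t_1,t_d]}\lambda_\g$. Each of the $D-d$ pairs $l<k$ satisfies $\Lambda\,(t_k-t_l)\geq\sigma([t_l,t_k])\geq\delta$. Hence \eqref{Geometric} gives
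\begin{equation}\label{Transversal}
|J_\G(t)|\geq c\,\Lambda^D\Big(\frac\delta\Lambda\Big)^{D-d}=c\,\delta^{D-d}\Lambda^d\geq c\,\delta^{D-d}\prod_{j=1}^d\lambda_\g(t_j).
\end{equation}
In particular $J_\G$ does not vanish on $\Pi$, and so has constant sign there.

For $s,t\in\Pi$ we have
\[
\G(t)-\G(s)=\sum_{j=1}^d(t_j-s_j)v_j,\qquad v_j=\int_0^1\g'\big(s_j+\rho(t_j-s_j)\big)\,d\rho.
\]
By multilinearity, $\det(v_1,\ldots,v_d)$ is an average of values of $J_\G$ on $\Pi$, and is therefore non-zero. Thus $\G$ is injective on $\Pi$.

Put $F(t)=\prod_jf_j(t_j)\lambda_\g(t_j)$. The change of variables $y=\G(t)$ shows that $\prod_j\E f_j$ is the inverse Fourier transform of $(F/|J_\G|)\circ\G^{-1}$, extended by zero outside $\G(\Pi)$. Plancherel's theorem, \eqref{Transversal} and the bound $|f_j|\leq1$ now give
\[
\int_{\R^d}\prod_{j=1}^d|\E f_j|^2\,dx=\int_\Pi\frac{|F|^2}{|J_\G|}\,dt\leq c^{-1}\delta^{d-D}\int_\Pi|F|\,dt=c^{-1}\delta^{d-D}\prod_{j=1}^d\|f_j\|_1.\qedhere
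\]
\end{proof}

The next proposition is the main step.

\begin{prop}\label{Mass}
For $D+1<Q<\infty$ there is $C=C(c,d,Q)$ such that
\[
\int_{\R^d}|\E f|^Q\,dx\leq C\|f\|_1^{Q-D}\qquad\text{whenever }|f|\leq1.
\]
\end{prop}
\begin{proof}
Fix a ball $\Omega\subset\R^d$, and let $A$ be the least constant such that
\[
\int_\Omega|\E f|^Q\,dx\leq A\|f\|_1^{Q-D}\qquad\text{whenever }|f|\leq1.
\]
The trivial bound on $\E f$ gives $A\leq|\Omega|\,\sigma(I_0)^D<\infty$. It suffices to bound $A$ in terms of $c$, $d$ and $Q$. Since $Q>D+1$, we can fix an integer $K=K(d,Q)\geq2d$ with
\begin{equation}\label{ChoiceK}
(4d)^QK^{D+1-Q}\leq\tfrac12.
\end{equation}

Let $|f|\leq1$ and $\|f\|_1>0$. Cut $I_0$ at $K-1$ points so that the restrictions $f_1,\ldots,f_K$ of $f$ to the resulting open intervals, from left to right, have equal mass:
\[
\|f_k\|_1=\delta:=\|f\|_1/K.
\]
Because $|f|\leq1$, each of these intervals has $\sigma$-measure at least $\delta$. Let $\mathcal S$ be the collection of $d$-element subsets of $\{1,\ldots,K\}$ whose elements all have the same parity. Such a set contains no two consecutive indices, so Lemma \ref{Multilinear} yields
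\begin{equation}\label{Broad}
\int_{\R^d}\prod_{k\in S}|\E f_k|^2\,dx\leq c^{-1}\delta^{2d-D},\qquad S\in\mathcal S.
\end{equation}

Given $x$, select $2d-1$ indices $k$ for which $|\E f_k(x)|$ is largest. Some $d$ of them have the same parity, and form a set $S\in\mathcal S$. Every term that was not selected is at most $\min_{k\in S}|\E f_k(x)|$. Therefore
\[
|\E f(x)|\leq2d\max_k|\E f_k(x)|+K\min_{k\in S}|\E f_k(x)|.
\]
Now $|\E f_k|\leq\delta$, and $Q\geq2d$ because $D+1-2d=(d-1)(d-2)/2\geq0$. It follows that, at every point,
\[
|\E f|^Q\leq(4d)^Q\sum_{k=1}^K|\E f_k|^Q+(2K)^Q\delta^{Q-2d}\sum_{S\in\mathcal S}\prod_{k\in S}|\E f_k|^2.
\]
Integrate over $\Omega$, using the definition of $A$ in the first sum and \eqref{Broad} in the second, which has at most $K^d$ terms. We obtain
\[
\int_\Omega|\E f|^Q\,dx\leq\Big((4d)^QKA+(2K)^QK^dc^{-1}\Big)\delta^{Q-D}\leq\Big(\frac A2+2^QK^{D+d}c^{-1}\Big)\|f\|_1^{Q-D},
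\]
where the last step uses $\delta=\|f\|_1/K$ and \eqref{ChoiceK}. By the minimality of $A$, the last bracket is at least $A$. As $A$ is finite, $A\leq2^{Q+1}K^{D+d}c^{-1}$.
\end{proof}

It remains to interpolate. We use the Marcinkiewicz theorem in the following form \cite[Chapter V, Theorem 3.15]{SW}. Let $1<P_i,Q_i<\infty$ with $P_0\neq P_1$ and $Q_0\neq Q_1$, and suppose that a linear operator $\E$ satisfies $\|\E\chi_E\|_{L^{Q_i}}\leq C_i\,\sigma(E)^{1/P_i}$ for $i=0,1$ and all measurable sets $E$. If $(1/P,1/Q)$ lies on the open segment joining the two points $(1/P_i,1/Q_i)$, and $P\leq Q$, then $\E$ extends from simple functions to a bounded operator $L^P(\sigma)\to L^Q$. Its norm is bounded in terms of $C_0$, $C_1$ and the exponents.

\begin{proof}[Proof of Theorem \ref{Main}]
The case $p=1$, $q=\infty$ is trivial. Otherwise \eqref{Range} says that $D+1<p'<\infty$ and $1/q'=1-D/p'$.

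For $D+1<Q<\infty$, define $P$ by $1/P=1-D/Q$. The points $(1/P,1/Q)$ form an open segment, and $1<P=Q/(Q-D)<Q$. Proposition \ref{Mass} gives
\[
\|\E\chi_E\|_{L^Q(\R^d)}\leq C(N,d,Q)\,\sigma(E)^{1/P}
\]
at every point of this segment. Interpolating between $Q_0=(D+1+p')/2$ and $Q_1=2p'$, we find that $\E$ maps $L^{q'}(I_0;\lambda_\g dt)$ to $L^{p'}(\R^d)$ with norm at most $C(N,d,p)$. By duality,
\[
\|\mathcal R_\g(f)\|_{L^q(I_0;\lambda_\g dt)}\leq C(N,d,p)\,\|f\|_{L^p(\R^d)}.
\]
Summing over the at most $M$ intervals $I_0$ proves the theorem.
\end{proof}

\begin{remark}
The argument of this section applies to any $C^d$ curve of finite affine length which satisfies \eqref{Geometric}. For a simple curve with $\frac12\leq|\varphi^{(d)}|\leq1$, that inequality is immediate from Lemma \ref{Average}. So the argument also reproves Drury's theorem for the moment curve, and Lemma 1 of \cite{Chen}, which \cite{DS} takes as an input.
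\end{remark}

\end{document}
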